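\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\D}{\mathfrak{D}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\inn}{\mathsf{in}}

\title{Edmonds' Branching Theorem for Arbitrarily Many Branchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edmonds' branching theorem gives a cut condition for the existence of $k$ edge-disjoint spanning branchings with prescribed root sets in a finite digraph. Thomassen extended it to digraphs without backward-infinite paths, and Jo\'o to digraphs without forward-infinite paths. Jo\'o conjectured that his theorem holds for infinitely many branchings if every vertex can be reached from all the root sets by edge-disjoint paths, and later found a counterexample. We prove that the theorem does extend to any number of branchings, countable or not, when the cut condition is read as in the infinite Menger theorem: no vertex set is hindered. This holds in every digraph without a necklace, and hence whenever one of the two kinds of infinite path is absent. No necklace can be allowed in general, even for two branchings. We also show that for $\aleph_1$ branchings the condition about paths is insufficient even if no path has more than four edges.
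\end{abstract}

\section{Notions and notation}

Digraphs $D=(V,A)$ have $V\neq\varnothing$, may have parallel edges and may be of any size. We ignore loops. The set of edges entering $X\subseteq V$ is $\inn(X)$. Paths are directed, simple and, unless we say otherwise, finite. A single vertex is a \emph{trivial} path. If joining paths produces a walk, we replace the walk by a path inside it with the same ends. To \emph{cut} a path at $X$ is to delete everything after its first vertex in $X$, if it has one. A \emph{branching} with root set $R$ is a disjoint union of arborescences whose roots form $R$.

A \emph{rooted digraph} is a pair $\D=(D,(R_c)_{c\in I})$ with $R_c\subseteq V$. The elements of $I$ are called \emph{colours}. A \emph{packing} is a family of edge-disjoint spanning branchings $\mathcal B_c$ $(c\in I)$, where $\mathcal B_c$ has root set $R_c$. We write $\D-N$ for the result of deleting the edges and colours that belong to $N$, and we put
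\[ J(X)=\{c\in I: R_c\cap X=\varnothing\}. \]

A \emph{path system} is a family of edge-disjoint paths $P_c$, indexed by some of the colours, such that $P_c$ starts in $R_c$. It \emph{covers} the edges of its paths and \emph{omits} the remaining colours. It is a \emph{linkage to} $z$ if it omits no colour and all its paths end in $z$. We call $\D$ \emph{linked} if there is a linkage to every vertex.

An \emph{$X$-system} is a path system with colours in $J(X)$ in which only the last vertex of a path may lie in $X$. It is a \emph{wave} for $X$ if all its paths end in $X$ and it covers $\inn(X)$. A nonempty set $X$ is \emph{hindered} if some wave for $X$ omits a colour of $J(X)$. If no set is hindered, then $\D$ is \emph{unhindered}.

A \emph{necklace} \cite{BM} consists of disjoint finite strongly connected digraphs $H_0,H_1,\dots$ together with a path from $H_n$ to $H_{n+1}$ and a path back for each $n$. These paths are internally disjoint from each other and from all the $H_n$. A necklace contains both a forward-infinite and a backward-infinite path.

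\section{Introduction}

Edmonds \cite{Ed} proved that a finite rooted digraph has a packing if and only if
\begin{equation}\label{cut}
|\inn(X)|\geq |J(X)|\quad\text{for every nonempty } X\subseteq V.
\end{equation}
Lov\'asz \cite{Lo} found a short proof based on tight sets. Aharoni and Thomassen \cite{AT} showed that the theorem fails in infinite digraphs. For finitely many colours it survives if there is no backward-infinite path (Thomassen, unpublished; see \cite{J1}) or no forward-infinite path (Jo\'o \cite{J1}). Gollin and Heuer \cite{GH} obtained a version for locally finite digraphs by weakening the notion of an arborescence.

For infinitely many colours, \eqref{cut} is too weak. Jo\'o conjectured in \cite{J1} that, for any number of colours, a linked rooted digraph without forward-infinite paths has a packing. In \cite{J2} he proved the corresponding statement for countably many colours and backward-infinite paths. The conjecture itself fails for $\aleph_0$ colours, as his last example in \cite[Section 3.3]{J3} shows. We know of no earlier extension of Edmonds' theorem to infinitely many root sets that only excludes forward-infinite paths, and of none to arbitrary uncountable families of root sets. In Section~\ref{examples} we show that, for $\aleph_1$ colours, being linked is not enough even when all infinite paths are excluded.

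We prove that the conjecture becomes true, for every cardinal, when ``linked'' is replaced by ``unhindered''. This is the reading of a cut condition that underlies the infinite Menger theorem of Aharoni and Berger \cite{AB}. The edges entering $X$ are too few, not when their cardinality is small, but when a proper part of the colours that need them can use them all up. For finitely many colours this condition is equivalent to \eqref{cut}, so our theorem contains those of Edmonds, Thomassen and \cite{J1}.

The proof has two parts. The first extends one branching to one prescribed vertex. It starts from the tight sets of \cite{Lo,J1,J3}. With infinitely many colours, however, a descending chain of tight sets need not yield an infinite path of the forbidden kind, and we construct a hindered set instead. The second part shows that removing an elementary submodel creates no hindered set that meets the submodel. This deals with all limit steps and all cardinals, regular or singular, at once. Waves, their combination, and the use of stationary sets to find ``popular'' elements come from \cite{ANS,AB}. For elementary submodels and stationary sets see \cite{So,Je}.

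\section{Main result}

\begin{thm}\label{main}
Let $D$ be a digraph that contains no necklace, and let $(R_c)_{c\in I}$ be any family of subsets of its vertex set. If $(D,(R_c)_{c\in I})$ is unhindered, then there are edge-disjoint spanning branchings $\mathcal B_c$ $(c\in I)$ in $D$ such that the root set of $\mathcal B_c$ is $R_c$.
\end{thm}

A wave that omits a colour maps $\inn(X)$ injectively into a proper subset of $J(X)$. Thus we get the following special case.

\begin{cor}
Suppose that $D$ has no forward-infinite path, or that it has no backward-infinite path. If \eqref{cut} holds, with strict inequality whenever $J(X)$ is infinite, then there is a packing.
\end{cor}

\begin{rem*}
As in \cite{AB}, being unhindered is not a necessary condition when $I$ is infinite. Consider $\aleph_0$ parallel edges and $\aleph_0$ colours rooted at their common tail.
\end{rem*}

We call $\D$ \emph{tame} if it is linked and no nonempty $X$ has an $X$-system that covers all but finitely many edges of $\inn(X)$ and omits infinitely many colours of $J(X)$. For a path $Q$ starting in $R_i$, we obtain $\D+_iQ$ by deleting the edges of $Q$ and adding its vertices to $R_i$. The theorem rests on two lemmas.

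\begin{lem}\label{step}
Let $\D$ be tame and contain no necklace. For every colour $i$ and vertex $v$ there is a path $Q$ from $R_i$ to $v$, meeting $R_i$ only in its first vertex, such that $\D+_iQ$ is tame.
\end{lem}

Let $\theta$ be a sufficiently large regular cardinal. An elementary submodel $M$ of $H(\theta)$ is \emph{admissible} if $|M|\subseteq M$ and some ordinal in $M$ is not a subset of $M$.

\begin{lem}\label{quot}
Let $\D$ be unhindered, and let $M$ be admissible with $\D\in M$. Then no vertex set that meets $M$ is hindered in $\D-M$.
\end{lem}

\subsection{Basic tools}

We begin with the usual augmenting path argument.

\begin{prop}\label{aug}
Let some paths of a path system be declared \emph{spare}. There is a set $X\subseteq V$, disjoint from the spare paths, with the following properties.
\begin{enumerate}
\item[(a)] The system covers $\inn(X)$, none of its paths leaves $X$, and a path $P_c$ starts in $X$ whenever $R_c$ meets $X$.
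\item[(b)] Let $y\notin X$. We can replace finitely many paths, exactly one of them spare, by new paths of the same colours, so that (a) remains true and the multiset of last vertices changes only in that $y$ replaces the last vertex of that spare path.
\end{enumerate}
\end{prop}

\begin{proof}
For each colour $c$ of the system add a vertex $s_c$ with an edge to every vertex of $R_c$, and prolong $P_c$ backwards to $s_c$. Reverse the edges of the prolonged paths. Let $X$ consist of the vertices in $V$ that cannot now be reached from a vertex of a prolonged spare path. If $P_c$ starts outside $X$, then $s_c$ is reachable, and hence so is all of $R_c$. The rest of (a) is immediate.

For (b), take a shortest path $L$ in the new digraph from the prolonged spare paths to $y$. It meets them only in its first vertex. Consider the initial segment of a prolonged spare path up to this vertex, together with the finitely many prolonged paths that have an edge reversed on $L$. Delete the edges that are reversed on $L$ and add the other edges of $L$. The result decomposes into cycles and paths with the required ends. None of its edges leaves $X$, so no edge entering $X$ lies on one of the cycles.
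\end{proof}

\begin{prop}\label{sat}
Let $\W$ be an $X$-system that leaves only $m<\omega$ edges of $\inn(X)$ uncovered. Call its paths that avoid $X$ spare. Then some $X'\supseteq X$ has an $X'$-system that covers $\inn(X')$, uses only colours of $\W$, and contains all but at most $m$ of the spare paths, these being disjoint from $X'$.
\end{prop}

\begin{proof}
Let $X'$ be given by Proposition~\ref{aug}. If $X\subseteq X'$, discard the paths starting in $X'$ and cut the others at $X'$. Otherwise apply (b) with $y\in X\setminus X'$ and cut the new paths at $X$. One spare path is lost and one more edge of $\inn(X)$ is covered. Hence $m>0$, and we finish by induction on $m$.
\end{proof}

\begin{prop}\label{def}
Let $(P_c)_{c\in I}$ be a linkage to $z$, and let $F$ be a finite edge set such that $\D-F$ has no linkage to $z$. Then there is a set $X\ni z$ with the following properties.
\begin{enumerate}
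\item[(a)] No path system of $\D-F$ with colour set $J(X)$ has all its last vertices in $X$.
\item[(b)] Let $C$ be the set of those $c\in J(X)$ for which $P_c$ first enters $X$ by an edge of $F$. Let $E$ be the set of those edges in $\inn(X)\setminus F$ by which no $P_c$ with $c\in J(X)$ first enters $X$. Then $|E|<|C|<\omega$.
\end{enumerate}
In particular, $\D-F$ has no linkage to the head of some edge in $F$.
\end{prop}

\begin{proof}
Replace each path that uses $F$ by its first vertex, and call the paths not ending in $z$ spare. In $\D-F$, apply Proposition~\ref{aug}(b) with $y=z$ as long as possible. We arrive at a system that still has a spare path, and whose set $X$ contains $z$.

A system as in (a) could be cut at $X$ and continued to $z$ along the present paths. The colours outside $J(X)$ have their present paths inside $X$, so we would get a linkage to $z$. This proves (a).

Let $J_0$ be the finite set of colours in $J(X)$ whose present path is not $P_c$. It includes $C$ and the colours of the spare paths. Hence at most $|J_0|-1$ edges of $\inn(X)\setminus F$ are not used by the paths $P_c$ with $c\in J(X)\setminus J_0$. Exactly $|J_0|-|C|$ of these edges are first entries of paths $P_c$ with $c\in J_0$. This proves (b). Finally, $C\neq\varnothing$, so $X$ contains the head of an edge of $F$, and (a) applies.
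\end{proof}

\begin{prop}\label{cap}
Let $\W_\alpha$ be a wave for $X_\alpha$ $(\alpha<\gamma)$. Then $X=\bigcap_{\alpha<\gamma}X_\alpha$ has a wave that uses an edge with tail outside $X_0$, or a colour of $J(X_0)$, only if $\W_0$ uses it.
\end{prop}

\begin{proof}
Put $Y_0=V$ and $Y_\alpha=\bigcap_{\beta<\alpha}X_\beta$. An edge has \emph{level} $\alpha$ if it goes from $Y_\alpha\setminus X_\alpha$ to $Y_\alpha\cap X_\alpha$. Every edge entering $X$ has a level, and every edge entering $Y_\alpha$ has a level less than $\alpha$.

Let $g$ have level $\alpha$. It is the last edge of a path of $\W_\alpha$. Let $T_g$ be the longest terminal segment of this path inside $Y_\alpha$. If $T_g$ is not the whole path, it is preceded by an edge $g'$ of smaller level whose head is in $Y_\alpha\setminus X_\alpha$. The map $g\mapsto g'$ is injective, because the head of $g'$ determines $\alpha$. No $g'$ enters $X$. The segments $T_g$ are edge-disjoint.

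For $g\in\inn(X)$ the sequence $g,g',g'',\dots$ is finite, and its segments join up to a path. The first segment of this path is a whole path of some $\W_\alpha$, and we use its colour. That colour belongs to $J(X_\alpha)\setminus J(Y_\alpha)$, which determines $\alpha$, so no colour is used twice. These paths form the required wave, since the segments of positive level lie inside $X_0$.
\end{proof}

\begin{prop}\label{tame}
An unhindered rooted digraph is tame.
\end{prop}

\begin{proof}
The theorem of Aharoni and Berger \cite{AB}, applied to the line digraph, says the following. For distinct vertices $s,z$ of any digraph, there are edge-disjoint paths from $s$ to $z$ and a set $Z$ with $z\in Z$, $s\notin Z$ such that $\inn(Z)$ consists of exactly one edge from each path.

Let $z\in V$. Add to $D$ vertices $s$ and $s_c$ $(c\in I)$, one edge from $s$ to each $s_c$, and two parallel edges from $s_c$ to each vertex of $R_c$. Apply the theorem and put $X=Z\cap V$. If $s_c\in Z$, then $s_c$ lies on one of the paths. If $s_c\notin Z$, then $c\in J(X)$, as at most one path passes through $s_c$. The paths through the vertices $s_c\notin Z$ yield a wave for $X$, which omits no colour of $J(X)$. So every $s_c$ lies on a path, and we have a linkage to $z$.

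Now suppose that an $X$-system leaves $m<\omega$ edges of $\inn(X)$ uncovered and omits infinitely many colours of $J(X)$. Add trivial paths for $m+1$ omitted colours. Proposition~\ref{sat} then gives a hindered set.
\end{proof}

In particular, \eqref{cut} holds in every unhindered rooted digraph. For finite $I$ the two conditions are therefore equivalent.

\subsection{Tight sets}

Throughout this subsection $\D$ is linked. A \emph{move} deletes an edge $e$. If the tail of $e$ is in $R_c$, the move may also add the head of $e$ to $R_c$; then we say that it \emph{gives} $e$ to $c$. An \emph{extension} of $\D$ is a linked rooted digraph obtained by finitely many moves. A linkage after a move yields one before it, so all the intermediate rooted digraphs are linked too.

A pair $(i,v)\in I\times V$ is \emph{solvable} if $v\in R_i$ in some extension. In that case the edges given to $i$ contain a path $Q$ from $R_i$ to $v$, meeting $R_i$ only in its first vertex, and $\D+_iQ$ is linked. We call $\D$ \emph{stuck} if some pair is unsolvable. Unsolvable pairs remain unsolvable in extensions.

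Deleting finitely many edges and enlarging finitely many root sets preserves tameness, provided the result is linked. Indeed, an offending $X$-system in the result gives one in $\D$ after we discard finitely many paths. Thus Lemma~\ref{step} says that a tame rooted digraph without a necklace is not stuck.

A nonempty set $B$ is \emph{tight} if every $B$-system with colour set $J(B)$ whose paths all end in $B$ covers $\inn(B)$. The \emph{restriction} $\D[B]$ to a tight set has the digraph $D[B]$. Its colours are the $c\notin J(B)$, with root sets $R_c\cap B$, and the edges $g\in\inn(B)$, each rooted at its head.

\begin{prop}\label{res}
Let $B$ be tight. Then $\D[B]$ is linked, and it is tame if $\D$ is. If $i\notin J(B)$ and $\D[B]+_iQ$ is linked, then $\D+_iQ$ is linked.
\end{prop}

\begin{proof}
In a linkage to $y\in B$, every edge of $\inn(B)$ is the first entry of a path with colour in $J(B)$. So no path leaves $B$, and the parts inside $B$ form a linkage in $\D[B]$.

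Fix a wave $\W$ for $B$ with colour set $J(B)$. Prefixing its paths turns path systems of $\D[B]$ into path systems of $\D$. If an $X$-system shows that $\D[B]$ is not tame, prefix it in this way and add the paths of $\W$ that end in $X$. This shows that $\D$ is not tame. In the same way, if $\D[B]+_iQ$ is linked, then $\D+_iQ$ has a linkage to every vertex of $B$. By Proposition~\ref{def} it has one to every vertex.
\end{proof}

A \emph{reduct} of $\D$ is the result of finitely many extensions and restrictions. Reducts of tame rooted digraphs are tame. The next proposition is close to the description of infeasible extensions in \cite{J3}.

\begin{prop}\label{block}
Suppose that giving the edge $e$ to the colour $i$ results in a rooted digraph $\D'$ that is not linked. Then $e$ enters a tight set $B$ of $\D$ such that $B$ meets $R_i$ and $D[B]$ is strongly connected.
\end{prop}

\begin{proof}
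Let $x$ be the head of $e$. By Proposition~\ref{def}, $\D'$ has no linkage to $x$. So any linkage $\mathcal P$ to $x$ in $\D$ has a path, of a colour other than $i$, whose last edge is $e$. Remove $e$ from this path, declare the path spare, and apply Proposition~\ref{aug} in $\D'$. The resulting set $X$ contains $x$ but not the tail of $e$. As $x$ is a root of $i$ in $\D'$, the path of colour $i$ starts in $X$. So $X$ meets $R_i$ already in $\D$. Thus $\mathcal P$ covers $\inn(X)$, none of its paths leaves $X$, and those with colours outside $J(X)$ lie in $X$.

Suppose that an $X$-system with colour set $J(X)$ and last vertices in $X$ fails to cover some $g\in\inn(X)$. Using the parts of $\mathcal P$ inside $X$, complete it to a linkage $\mathcal P'$ to $x$. This linkage uses no edge of the terminal segment $T$ that begins with $g$ on a path of $\mathcal P$. It uses $e$, so $g\neq e$. Define $X'\ni x$ from $\mathcal P'$ as we defined $X$ from $\mathcal P$. No edge of $T$ enters $X'$, so the tail $y$ of $g$ is in $X'$. Since $y\notin X$, Proposition~\ref{aug}(b) gives a path system of $\D'$ with colour set $I$ whose paths end in $\{x,y\}\subseteq X'$. Take its paths with colours in $J(X')$, cut them at $X'$, and complete them using $\mathcal P'$. This is a linkage to $x$ in $\D'$, a contradiction. So $X$ is tight.

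Let $B$ consist of the vertices from which $x$ can be reached in $D[X]$. The linkage $\mathcal P$ shows that $\inn(B)=\inn(X)$ and $J(B)=J(X)$, so $B$ is tight. As $\D[B]$ is linked and has a colour with root set $\{x\}$, all of $B$ can be reached from $x$ in $D[B]$.
\end{proof}

\begin{prop}\label{walk}
Let $(P_c)_{c\in I}$ be a path system in which $P_i$ ends in $v$ and all other paths end in $z$. Then there is an extension, obtained by giving edges to $i$ only, in which one of the following holds.
\begin{enumerate}
\item[(a)] We have $v\in R_i$. Moreover, if $v=z$ and $P_i$ is nontrivial, then the last edge of $P_i$ has been deleted.
\item[(b)] There is a tight, strongly connected set $B$ with $z\notin B$, $\inn(B)\neq\varnothing$ and $i\notin J(B)$, such that some pair $(i,w)$ is unsolvable in the restriction to $B$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the length of $P_i$, the trivial case being clear. If giving the first edge $e$ of $P_i$ to $i$ leaves $\D$ linked, do so and apply induction. Otherwise take $B$ from Proposition~\ref{block}. Then $z\notin B$, since the paths with colours in $J(B)$ avoid $e$. Let $w$ be the last vertex of $P_i$ in $B$. If (b) fails, there is a path $Q$ ending in $w$ such that $\D[B]+_iQ$ is linked. Then $\D+_iQ$ is linked as well.

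Let $\D'$ have the colours $c\neq i$ for which $P_c$ meets $B$, and let its edges be those of these paths and those of $D[B]$. Let $y\in B$. A linkage to $y$ in $\D[B]+_iQ$ yields one in $\D'-A(Q)$, if each colour from $J(B)$ follows $P_c$ until it first enters $B$. By Proposition~\ref{def}, $\D'-A(Q)$ has a linkage to $z$. Add to it the paths $P_c$ $(c\neq i)$ that avoid $B$, and the part of $P_i$ from $w$ onwards. We can now apply induction to this path system in $\D+_iQ$. If $v=z$, then $w\neq v$, so the last edge of $P_i$ has not changed.
\end{proof}

\begin{cor}\label{elim}
If $(i,v)$ is unsolvable, then Proposition~\ref{walk}(b) holds with $z=v$; in particular, some stuck reduct does not contain $v$. If $\D$ is stuck and $e$ is any edge, then some stuck reduct does not contain $e$.
\end{cor}

\begin{proof}
For the first statement use a linkage to $v$. For the second, take a linkage to the head of $e$. If it avoids $e$, then $\D-\{e\}$ is linked by Proposition~\ref{def}. Otherwise $e$ is the last edge of one of its paths, and either outcome of Proposition~\ref{walk} will do.
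\end{proof}

\subsection{Proof of the first lemma}

Suppose that Lemma~\ref{step} fails in a digraph $D_0$ without a necklace. Call $Z\subseteq V(D_0)$ \emph{bad} if some subgraph of $D_0[Z]$ is the digraph of a stuck tame rooted digraph. By Corollary~\ref{elim}, every bad set contains a strongly connected bad set.

We use the Necklace Lemma of B\"urger and Melcher \cite{BM}: every digraph without a necklace has an ordinal \emph{rank}. Finite digraphs have rank $0$. A digraph of positive rank has a finite vertex set $S$ after whose deletion all strong components have smaller rank. Hence a bad set that induces a digraph of least rank stops being bad when a suitable finite set is removed. Removing these vertices one at a time, we find a bad set $Z$ and a vertex $t\in Z$ such that
\begin{equation}\label{perm}
Z\setminus\{t\}\text{ is not bad.}
\end{equation}

Take a stuck tame rooted digraph inside $D_0[Z]$. All its stuck reducts contain $t$, so by Corollary~\ref{elim} every pair $(c,t)$ is solvable in each of them. By the same corollary we may pass to a reduct that has an unsolvable pair $(i,v)$ and a colour $h\neq i$ with a single root. Extend it so that $t\in R_h$ and $R_h$ is finite. Suppose that there is a vertex $y\in R_h\setminus R_i$. If $(i,y)$ is solvable, add $y$ to $R_i$ by giving edges to $i$. If not, use Corollary~\ref{elim} to remove $y$, and let $(i,v)$ be the new unsolvable pair; the colour $h$ survives because $t$ does. In both cases $|R_h\setminus R_i|$ decreases. So we arrive at a tame rooted digraph $\D=(D,(R_c)_{c\in I})$ inside $D_0[Z]$ in which
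\[ (i,v)\text{ is unsolvable},\qquad h\neq i,\qquad t\in R_h\subseteq R_i. \]
We shall show that $\D$ is not tame after all.

A finite edge set $F$ is \emph{safe} if $\D-F$ has a linkage to $t$. A path is safe if its edge set is. Let $U$ be the set of vertices from which there is a safe path to $v$, and call an edge \emph{good} if its head is in $U$. For $y\in U$ fix a safe path $Q_y$ from $y$ to $v$. All its vertices are in $U$. A finite edge set containing a path from $V\setminus U$ to $v$ is unsafe. Proposition~\ref{walk} with $z=t$ shows that $R_i\cap U=\varnothing$, since outcome (b) would contradict \eqref{perm}.

\begin{claim}\label{sep}
For every $y\in U$ there is a set $X$ with $t\in X$ and $y\notin X$, and an $X$-system that covers all but finitely many edges of $\inn(X)$.
\end{claim}

\begin{proof}
Let $\D^y$ be obtained by adding $y$ to $R_i$. It is tame. By \eqref{perm} and Proposition~\ref{walk}, applied to $Q_y$ and $z=t$, there is a path $Q$ from $R_i\cup\{y\}$ to $v$ such that $\D^y+_iQ$ is linked. Take a linkage to $y$ in $\D^y+_iQ$, and let $S$ be its path of colour $h$. The set $F=A(S)\cup A(Q)$ contains a path from $R_i$ to $v$, so it is unsafe. Apply Proposition~\ref{def} to $F$ and a linkage to $t$ in $\D$, obtaining $X\ni t$. Since $i,h\notin J(X)$, the colours in $J(X)$ have edge-disjoint paths to $y$ in $\D-F$. Hence $y\notin X$ by part (a). Part (b) gives the $X$-system.
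\end{proof}

\begin{claim}\label{many}
There are infinitely many pairwise disjoint, finite, unsafe sets of good edges.
\end{claim}

\begin{proof}
Otherwise there is a finite edge set $N$ such that every finite set of good edges disjoint from $N$ is safe. Let $Y\subseteq U$ be the set of vertices that cannot be reached from $V\setminus U$ in $D-N$. Then $v\in Y$ and $\inn(Y)\subseteq N$. For each edge of $\inn(Y)$ choose a path of good edges in $D-N$ from $V\setminus U$ to its tail. These paths avoid $Y$, and the set $F$ of their edges is safe.

Let $\lambda>|I|$ be an infinite cardinal. Obtain $\E$ from $\D-F$ by adding $\lambda$ new edges from $t$ to each vertex outside $Y\cup\{t\}$. There is a linkage in $\E$ to every vertex outside $Y$, and so to the heads of all edges of $F$. By Proposition~\ref{def}, $\E$ is linked. It is also tame. Indeed, if an $X$-system covers all but finitely many edges entering $X$, then no new edge enters $X$. So either $t\in X$ and the system uses no new edge, or $X\subseteq Y$ and only finitely many of its paths end in $X$ after using a new edge. In both cases the tameness of $\D$ applies.

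Suppose that $\E$ is stuck. By Corollary~\ref{elim} it has a stuck reduct $\E'$ that contains no edge of the finite set $\inn(Y)$. Let $(c,w)$ be unsolvable in $\E'$. The new edges disappear when $t$ is removed, so \eqref{perm} and Corollary~\ref{elim} show that $t$ is a vertex of $\E'$ and $(c,t)$ is solvable. If $w\notin Y$, we can solve $(c,t)$ and then give to $c$ one of the infinitely many remaining edges from $t$ to $w$. So $w\in Y$. The vertices of $\E'$ in $Y$ form a set with no entering edge, which is therefore tight. The restriction to it is stuck by Proposition~\ref{res}, contradicting \eqref{perm}.

Hence $\E+_iQ$ is linked for some path $Q$ from $R_i$ to $v$. Let $Q'$ be the terminal segment of $Q$ that begins with its last edge in $\inn(Y)$. It has no new edge. A linkage to $t$ in $\E+_iQ$, with a trivial path for $i$, uses no new edge either. So $F\cup A(Q')$ is safe. But this set contains a path from $V\setminus U$ to $v$, a contradiction.
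\end{proof}

We now build an $X$-system that contradicts tameness. During the construction, some edges are covered provisionally by paths that have no colour yet. A \emph{loan} is a path without a colour that starts in $U$. In the next three claims an $X$-system may contain finitely many loans starting outside $X$. When we apply Proposition~\ref{sat}, each loan is regarded as having a new colour rooted at its first vertex.

A \emph{draft} is a triple $(X,\W,\K)$, where $t\in X$, $\W$ is an $X$-system that covers all of $\inn(X)$ except finitely many good edges, and $\K\subseteq\W$ is finite. The paths in $\K$ and their edges are \emph{frozen}. A draft is \emph{followed} by any draft with a smaller or equal set $X$ and a larger or equal set $\K$.

Drafts can be \emph{merged} with other systems. Let $t\in X'$, and let $\W'$ be an $X'$-system that shares no edge or colour with $\K$. Suppose that $\W'$ covers all of $\inn(X')$ except frozen edges and finitely many good edges. For each path in $\W\setminus\K$ that ends in $X'$, let $T$ be its longest terminal segment inside $X'$. If $T$ is the whole path, keep it; its colour, if any, is not in $J(X')$ and so is not used by $\W'$. Otherwise $T$ is preceded by an edge $g\in\inn(X')$ that is not frozen. If $\W'$ covers $g$, append $T$ to the path of $\W'$ that ends with $g$. If not, then $g$ is good, and we keep $T$ as a loan unless it is trivial. Together with $\K$ and the other paths of $\W'$, this gives a draft $(X\cap X',\W'',\K)$. It contains every path of $\W'$ that avoids $X'$.

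\begin{claim}\label{exclude}
Let $y\in U$. Every draft is followed by one with the same frozen paths in which $y\notin X$.
\end{claim}

\begin{proof}
Take the system from Claim~\ref{sep} and discard the paths that share an edge or a colour with $\K$. If $m$ entering edges are now uncovered, add $m+1$ trivial loans at $y$. Apply Proposition~\ref{sat} in the digraph without the frozen edges. The resulting set $X'$ contains $t$ but not $y$. Now merge.
\end{proof}

\begin{claim}\label{spare}
Let $F_0,F_1,\dots$ be finite sets of good edges such that $F_0$ is safe, $F_1,F_2,\dots$ are pairwise disjoint, and $F_0\cup F_k$ is unsafe for all $k\geq1$. Let $N$ be a finite set of colours. Every draft is followed by one with exactly one new frozen path $S$, where $S$ has a colour outside $N$, avoids $X$, and ends in the tail of an edge of some $F_k$ $(k\geq 1)$ that contains no frozen edge.
\end{claim}

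\begin{proof}
Fix a linkage $(P_c)_{c\in I}$ to $t$ in $\D-F_0$. Call $P_c$ forbidden if $c\in N$ or $P_c$ shares an edge or a colour with $\K$. Let $n<\omega$ be the number of forbidden paths. Each $P_c$ has edges in only finitely many $F_k$, and each $F_k$ meets only finitely many $P_c$. After renumbering, we may therefore assume that $F_1,\dots,F_{n+1}$ contain no frozen edge and no edge of a forbidden path, and that no $P_c$ has edges in two of them.

For $1\leq k\leq n+1$ let $X_k,C_k,E_k$ be given by Proposition~\ref{def} for this linkage and $F_0\cup F_k$. The sets $C_k$ are pairwise disjoint. Put $X^*=\bigcap_{k=1}^{n+1}X_k$ and $F=\bigcup_{k=0}^{n+1}F_k$. Cut at $X^*$ the paths $P_c$ with $c\in J(X^*)$. Every edge $g\in\inn(X^*)\setminus F$ that is left uncovered belongs to some $E_k$. Indeed, $g$ enters some $X_k$, and if a path with colour in $J(X_k)$ first enters $X_k$ by $g$, then it first enters $X^*$ by $g$.

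Discard the forbidden paths. Replace every remaining path that uses $F$ by two parts. The first is its initial segment before its first edge in $F$. This keeps the colour and avoids $X^*$, so it is spare. The second is its terminal segment after its last edge in $F$. This becomes a loan, unless it is trivial, in which case we drop it. We now have an $X^*$-system in the digraph without $F$ and the frozen edges. It leaves at most $n+\sum_k|E_k|$ entering edges uncovered. Every colour of every $C_k$ has a spare path, so there are at least
\[ \sum_{k=1}^{n+1}|C_k|\geq n+1+\sum_{k=1}^{n+1}|E_k| \]
spare paths. Apply Proposition~\ref{sat} in that digraph. At least one spare path $S$ survives and avoids the resulting set $X'$. Merge, and freeze $S$.
\end{proof}

\begin{claim}\label{pay}
Let $g$ be an edge. Every draft without frozen loans is followed by a draft without frozen loans in which $g$ is frozen or $g\notin\inn(X)$.
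\end{claim}

\begin{proof}
We may assume that $g\in\inn(X)$. If $g$ is uncovered, apply Claim~\ref{exclude} to its head. If it lies on a path with a colour, freeze that path. So suppose that $g$ lies on a loan $L$, starting in $y\in U$. Freeze $L$ temporarily, and fix a linkage $(P_c)_{c\in I}$ to $y$.

We shall obtain a further frozen path $S$, which has a colour and avoids $X$, and a path $Q$ from the last vertex of $S$ to $y$ whose edges are good and not frozen.

Suppose first that infinitely many $P_c$ meet $V\setminus U$. For countably infinitely many of them take the terminal segment from the last vertex outside $U$. Let $F_1,F_2,\dots$ be the edge sets of these segments, and let $F_0=A(Q_y)$. Each $F_0\cup F_k$ contains a path from $V\setminus U$ to $v$, so Claim~\ref{spare} applies. It gives $S$, and $Q$ is a terminal segment of the path with edge set $F_k$.

Otherwise, let $N$ be the finite set of colours $c$ for which $P_c$ meets $V\setminus U$ or has a frozen edge. Apply Claim~\ref{spare} with $F_0=\varnothing$ and the sets from Claim~\ref{many}. Let $c\notin N$ be the colour of the new frozen path; note that $c\in J(X)$. Put $Q=P_c$, and replace the new frozen path by the trivial path $S$ at the first vertex of $Q$.

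In both cases, apply Claim~\ref{exclude} to every vertex of $Q$ in $U$. Now $Q$ avoids $X$. Replace each path of the draft that uses an edge of $Q$ by its terminal segment after the last such edge. This segment is a loan, and no edge of $\inn(X)$ becomes uncovered. Finally, replace $S$ and $L$ by the single frozen path obtained by joining $S$, $Q$ and $L$. If $g$ still enters $X$, it is the last edge of this path.
\end{proof}

Let $M$ be a countable elementary submodel of $H(\theta)$ containing $\D$, $t$ and $v$. Starting from $(V,\varnothing,\varnothing)$, choose drafts $(X_n,\W_n,\K_n)\in M$ without frozen loans, each followed by the next. In the even steps apply Claim~\ref{pay}, treating every edge of $A\cap M$ infinitely often. In the odd steps apply Claim~\ref{spare} with $F_0=\varnothing$ and the sets from Claim~\ref{many}. Put $X=\bigcap_nX_n$, so that $t\in X$.

The frozen paths form an $X$-system whose edges and colours lie in $M$. An edge of $\inn(X)$ enters $X_n$ for all large $n$, so the frozen paths that end in $X$ cover $\inn(X)\cap M$. They omit the infinitely many colours frozen in the odd steps, and these colours belong to $J(X)\cap M$.

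If a path of $\W_n$ has its colour or one of its edges in $M$, then the path is in $M$, and so are its colour and all its edges. The finitely many loans of $\W_n$ and the finitely many uncovered edges of $\inn(X_n)$ are in $M$ too. Hence the paths of $\W_n$ that are not in $M$ and end in $X_n$ form a wave for $X_n$ in $\D-M$. By Proposition~\ref{cap}, $X$ has a wave in $\D-M$. Together with the frozen paths that end in $X$, it forms a wave for $X$ in $\D$ that omits infinitely many colours of $J(X)$. This contradicts tameness and proves Lemma~\ref{step}. \qed

\subsection{Proof of the second lemma}

Let $\kappa$ be the least ordinal in $M$ that is not a subset of $M$. Then $M\cap\kappa$ is an ordinal below $\kappa$. Since $|M|\subseteq M$, we have $|M|<\kappa$. Moreover, $\kappa$ is a regular cardinal, as otherwise $M\cap\kappa$ would be cofinal in $\kappa$. Every element of $M$ of size less than $\kappa$ is a subset of $M$.

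Fix $x\in V\cap M$, and let $\Omega$ be the disjoint union of $A$ and $I$. Put
\[ \mathcal S=\{N\in[\Omega]^{<\kappa}: \text{some set containing $x$ is hindered in }\D-N\}. \]
It suffices to show that $\mathcal S$ is nonstationary in $[\Omega]^{<\kappa}$. For then $M$ contains a club $\mathcal C$ disjoint from $\mathcal S$. The set $M\cap\Omega$ is the union of the directed family $\mathcal C\cap M$, which has fewer than $\kappa$ members. So $M\cap\Omega\in\mathcal C$, and $M\cap\Omega\notin\mathcal S$ as required.

Suppose that $\mathcal S$ is stationary. For $N\in\mathcal S$, take in $\D-N$ a hindered set containing $x$ and a wave that shows this. Add a trivial spare path for an omitted colour; root sets are nonempty because $V$ is not hindered in $\D$. Let $X_N$ be given by Proposition~\ref{aug} in $\D-N$. It includes the hindered set, as in the proof of Proposition~\ref{sat}, so $x\in X_N$. Discarding the spare path and the paths that start in $X_N$, and cutting the others at $X_N$, we get
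\begin{itemize}
\item a wave $\W_N$ for $X_N$ in $\D-N$ that omits a colour in $J(X_N)\setminus N$.
\end{itemize}
If we first apply Proposition~\ref{aug}(b) to the tail of an edge $f\in N\cap\inn(X_N)$, and prolong by $f$ the path that ends there, we get instead
\begin{itemize}
\item a wave $\W_N^f$ for $X_N$ in $\D-(N\setminus\{f\})$.
\end{itemize}
As $\D$ is unhindered, $N\cap\inn(X_N)$ is nonempty. The \emph{trace} of a path in one of these waves is the set consisting of its colour and its edges outside $N$. The traces of the paths in one wave are finite, pairwise disjoint, and disjoint from $N$.

Call an edge $f$ \emph{popular} if $\mathcal S_f=\{N\in\mathcal S:f\in N\cap\inn(X_N)\}$ is stationary. For each unpopular $f$ choose a club disjoint from $\mathcal S_f$, and let $\mathcal C$ be the diagonal intersection of these clubs. For $N\in\mathcal S\cap\mathcal C$, every edge in $N\cap\inn(X_N)$ is popular.

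We recursively choose an increasing sequence $N_\alpha\in\mathcal S\cap\mathcal C$ $(\alpha<\kappa)$, writing $X_\alpha=X_{N_\alpha}$. Take any $N_0$, put $\W_0=\W_{N_0}$, and let $c_0\in J(X_0)\setminus N_0$ be a colour omitted by $\W_0$. For $\beta>0$ choose an edge
\[ f_\beta\in\bigcup_{\alpha<\beta}\bigl(N_\alpha\cap\inn(X_\alpha)\bigr). \]
By bookkeeping, we arrange that every edge of every $N_\alpha\cap\inn(X_\alpha)$ is chosen at some step. Then choose $N_\beta\in\mathcal S_{f_\beta}\cap\mathcal C$ such that
\begin{enumerate}
\item for $\alpha<\beta$, the set $N_\beta$ includes $N_\alpha$ and every trace of $\W_\alpha$ that it meets;
\item if $\beta=1$, then $c_0\in N_\beta$;
\item if $\beta=\alpha+1>1$, then $N_\beta$ includes the trace of the path $S_\alpha$ of $\W_\alpha$ that ends with $f_\alpha$.
\end{enumerate}
This is possible because these conditions define a club and $f_\beta$ is popular. Put $\W_\beta=\W_{N_\beta}^{f_\beta}$.

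Let $N_\kappa=\Omega$, and for $1\leq\beta\leq\kappa$ let $L_\beta=N_\beta\setminus\bigcup_{\alpha<\beta}N_\alpha$. Every trace of $\W_\alpha$ lies in a single $L_\beta$ with $\beta>\alpha$. So for $\alpha<\beta$, the paths of $\W_\alpha$ with trace in $L_\beta$, apart from $S_\alpha$, form a wave for $X_\alpha$ in $\D-(\Omega\setminus L_\beta)$. Proposition~\ref{cap} gives a wave $\mathcal V_\beta$ for $\bigcap_{\alpha<\beta}X_\alpha$ in this rooted digraph. If $\beta=\alpha+1$, we list $X_\alpha$ first when applying that proposition. Then $\mathcal V_1$ omits $c_0$, and for $\alpha\geq1$ the wave $\mathcal V_{\alpha+1}$ uses no element of the trace of $S_\alpha$.

Let $X=\bigcap_{\alpha<\kappa}X_\alpha$, so that $x\in X$. Each $g\in\inn(X)$ enters some $X_\alpha$. If $g\notin N_\alpha$, then $g\in L_\beta$ for some $\beta>\alpha$, and $g$ is the last edge of a path of $\mathcal V_\beta$. If $g\in N_\alpha$, then $g=f_\gamma$ for some $\gamma$, and $g$ is the last edge of $S_\gamma$. Choose one such path for each $g\in\inn(X)$.

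The colours of the chosen paths are in $J(X)$, and only their last vertices are in $X$. Their last edges are distinct. No other edge of theirs enters $X$, so a last edge cannot occur earlier on another chosen path. The colour and the remaining edges of a chosen path lie in a single $L_\beta$, and two chosen paths with the same $\beta$ share none of these. So the chosen paths form a wave for $X$. It omits $c_0\in J(X)$, contrary to our assumption that $\D$ is unhindered. This proves Lemma~\ref{quot}. \qed

\subsection{Proof of the Theorem}

Let $\mu_0=|V|+|A|+|I|+\aleph_0$. In this subsection $\D$ ranges over the unhindered rooted digraphs that have colour set $I$ and whose digraph is a spanning subgraph of $D$.

A \emph{packing over $M$} is a family of edge-disjoint branchings $\mathcal B_c$ $(c\in I\cap M)$ with edges in $M$, where $\mathcal B_c$ has root set $R_c$ and vertex set $R_c\cup(V\cap M)$. Obtain $\D/M$ by deleting the edges in $M$ and adding $V\cap M$ to $R_c$ for every $c\in I\cap M$.

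\begin{prop}\label{after}
If $M$ is admissible, $\D\in M$, and $\D$ has a packing over $M$, then $\D/M$ is unhindered.
\end{prop}

\begin{proof}
Suppose that $X$ is hindered in $\D/M$. If $X$ meets $M$, then it meets the new root sets of all colours in $M$. So it is hindered in $\D-M$, contrary to Lemma~\ref{quot}. If $X$ avoids $M$, then $\inn(X)$ and $J(X)$ are the same in $\D$ and $\D/M$. A path of colour $c\in M$ that starts in $V\cap M$ can be prefixed by a path of $\mathcal B_c$, which avoids $X$. Thus $X$ is hindered in $\D$, a contradiction.
\end{proof}

We prove the following statement by induction on the infinite cardinal $\mu\leq\mu_0$.
\begin{quote}
For every $\D$ and every $S\subseteq H(\theta)$ with $|S|\leq\mu$, there is an elementary submodel $M\supseteq S\cup\mu\cup\{\D,\mu_0^+\}$ of size $\mu$ such that $\D$ has a packing over $M$.
\end{quote}
Such models are admissible. The case $\mu=\mu_0$, $S=V\cup I$ is Theorem~\ref{main}.

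For $\mu=\aleph_0$, take any countable elementary submodel $M$ containing the required elements. By Proposition~\ref{tame}, $\D$ is tame. Enumerate the pairs $(c,v)\in(I\times V)\cap M$ and apply Lemma~\ref{step} to them in turn, each time in the rooted digraph produced by the previous step. By elementarity, all the paths can be chosen in $M$. They form a packing over $M$.

Now let $\mu>\aleph_0$ and $S\subseteq\{s_\alpha:\alpha<\mu\}$. We construct an increasing sequence of elementary submodels $M_\alpha$ $(\alpha\leq\mu)$ with $\alpha\cup\{\D,\mu_0^+\}\subseteq M_\alpha$ and $|M_\alpha|=|\alpha|+\aleph_0$, together with increasing packings of $\D$ over them. The countable case gives $M_0$. At limits we take unions of both the models and the branchings. All these models are admissible.

Given $M_\alpha$ with $\alpha<\mu$, the rooted digraph $\D/M_\alpha$ is unhindered by Proposition~\ref{after}. Apply the induction hypothesis to it, with the cardinal $|M_\alpha|<\mu$ and the set $M_\alpha\cup\{\alpha,s_\alpha\}$. We get $M_{\alpha+1}$ and a packing of $\D/M_\alpha$ over $M_{\alpha+1}$. Its union, colour by colour, with the packing over $M_\alpha$ is a packing of $\D$ over $M_{\alpha+1}$. Finally, $M_\mu$ is the desired model. \qed

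\section{Two counterexamples and a problem}\label{examples}

We first show that no necklace can be allowed in Theorem~\ref{main}. The construction adapts a two-colour example from \cite[Section 3.3]{J3}.

\begin{prop}
From every necklace one can obtain, by subdividing and doubling edges, a digraph with two root sets that is unhindered but has no packing.
\end{prop}

\begin{proof}
Subdivide the last edge of the path from $H_n$ to $H_{n+1}$ by a vertex $y_n$, and let $e_n$ be the edge leaving $y_n$. Double all edges other than the $e_n$. Let $R_0=\{y_n:n<\omega\}$, and let $R_1$ consist of one vertex of $H_0$.

The digraph is strongly connected. If a set $X$ has exactly one entering edge, then this edge is some $e_n$. In that case $X$ contains $H_{n+1}$, $H_{n+2}$ and $y_{n+1}$, so $|J(X)|\leq1$. Thus \eqref{cut} holds. But a spanning branching with root set $R_1$ contains every $e_n$, and no other edge leaves $R_0$.
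\end{proof}

Next we show that ``unhindered'' cannot be weakened to ``linked'', however strongly infinite paths are restricted. In particular, the theorem of \cite{J2} does not extend to uncountably many colours.

\begin{prop}
There is a linked rooted digraph with $\aleph_1$ colours that has no packing and in which every path has at most four edges.
\end{prop}

\begin{proof}
The vertices are $b$, $v_\delta$ $(\delta<\omega_1)$ and $r_{\delta,n}$ $(0<\delta<\omega_1,\ 1\leq n<\omega)$. There is one edge from $r_{\delta,n}$ to $v_\delta$, there are $\aleph_0$ edges from each $v_\delta$ to $b$, and there are $\aleph_1$ edges from $b$ to each $r_{\delta,n}$. The colours are the pairs $(\delta,n)$ with $0<\delta<\omega_1$ and $n<\omega$. Put
\[ R_{(\delta,0)}=\{v_\gamma:\gamma<\delta\}\cup\{b\},\qquad
R_{(\delta,n)}=\{v_\gamma:\gamma<\delta\}\cup\{r_{\delta,n}\}\quad(n\geq1). \]
Since a path visits $b$ at most once, it has at most four edges.

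For a linkage to $b$, send the colour $(\delta,n)$ with $n\geq1$ from $r_{\delta,n}$ through $v_\delta$. This linkage can be continued to any $r_{\delta,n}$. The vertex $v_0$ belongs to every root set. For $\delta>0$, only countably many root sets miss $v_\delta$, and their colours can go from $v_0$ through $b$ and distinct vertices $r_{\delta,n}$ to $v_\delta$. So the rooted digraph is linked.

Suppose that there is a packing. For each $\delta>0$, the branching of colour $(\delta,0)$ uses an edge from some $r_{\delta,n}$ to $v_\delta$. The branching of colour $(\delta,n)$ must then leave its root set by an edge from some $v_\gamma$ to $b$, where $\gamma<\delta$. By Fodor's lemma, the same $\gamma$ occurs for uncountably many $\delta$. But only countably many edges leave $v_\gamma$.
\end{proof}

For Menger's theorem, the statement about unhindered webs leads to a duality theorem with no hypothesis at all \cite{AB}. We do not know whether the same is true here. In the following problem the family $\mathcal X$ certifies that the additional roots are needed.

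\begin{prob}
Let $D$ contain no infinite path, and let $(R_c)_{c\in I}$ be arbitrary. Are there edge-disjoint spanning branchings $\mathcal B_c$ with root sets $R'_c\supseteq R_c$, and a family $\mathcal X$ of disjoint nonempty vertex sets, with the following properties?
\begin{enumerate}
\item Every vertex of $R'_c\setminus R_c$ lies in some $X\in\mathcal X$ with $c\in J(X)$.
\item Every edge entering a set $X\in\mathcal X$ belongs to some $\mathcal B_c$ with $c\in J(X)$.
\item If $X\in\mathcal X$ and $c\in J(X)$, then $\mathcal B_c[X]$ is an arborescence.
\end{enumerate}
\end{prob}

\begin{thebibliography}{99}
\bibitem{AB} R. Aharoni and E. Berger, Menger's theorem for infinite graphs, \emph{Invent. Math.} 176 (2009), 1--62.
\bibitem{ANS} R. Aharoni, C. St. J. A. Nash-Williams and S. Shelah, A general criterion for the existence of transversals, \emph{Proc. London Math. Soc.} (3) 47 (1983), 43--68.
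\bibitem{AT} R. Aharoni and C. Thomassen, Infinite, highly connected digraphs with no two arc-disjoint spanning trees, \emph{J. Graph Theory} 13 (1989), 71--74.
\bibitem{BM} C. B\"urger and R. Melcher, Ends of digraphs I: basic theory, arXiv:2009.03295.
\bibitem{Ed} J. Edmonds, Edge-disjoint branchings, in: \emph{Combinatorial Algorithms}, Algorithmics Press, New York, 1973, 91--96.
\bibitem{GH} J. P. Gollin and K. Heuer, An analogue of Edmonds' Branching Theorem for infinite digraphs, arXiv:1805.02933.
\bibitem{Je} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.
\bibitem{J1} A. Jo\'o, Edmonds' branching theorem in digraphs without forward-infinite paths, \emph{J. Graph Theory}, doi:10.1002/jgt.22001; arXiv:1705.00471.
\bibitem{J2} A. Jo\'o, Packing countably many branchings with prescribed root-sets in infinite digraphs, \emph{J. Graph Theory}, doi:10.1002/jgt.22145.
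\bibitem{J3} A. Jo\'o, Independent and maximal branching packing in infinite matroid-rooted digraphs, arXiv:1705.01016.
\bibitem{Lo} L. Lov\'asz, On two minimax theorems in graph, \emph{J. Combin. Theory Ser. B} 21 (1976), 96--103.
\bibitem{So} L. Soukup, Elementary submodels in infinite combinatorics, \emph{Discrete Math.} 311 (2011), 1585--1598.
\end{thebibliography}

\end{document}
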